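# Population Inversion and the Instability of Multi-state Boson Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-state boson stars have been proposed as models of galactic halos made of scalar field dark matter. Evolutions of two-state stars placed the onset of radial instability near $\eta=N^{(2)}/N^{(1)}=1$, while later Newtonian mode computations found stable stars up to $\eta\approx1.2$. We prove that the linear threshold is exactly $\eta=1$ once the star carries a halo of weakly bound levels, however light. More generally, for a Newtonian spherical star with such a halo, the number of growing radial modes is exactly twice the number of population inversions, assumed finite. Any growing mode makes the star nonlinearly unstable. No smallness, genericity or Fermi golden rule hypothesis is needed. The instability persists for large finite halos and for solutions of the Einstein–Klein–Gordon system with small mass.

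## I. Introduction

If dark matter is an ultralight scalar field, galactic halos may be described by boson stars. Ruffini and Bonazzola [1] noted that the bosons can occupy several levels at once. Bernal, Barranco, Alic and Palenzuela [2] constructed relativistic multi-state boson stars (MSBS) with $N^{(1)}$ particles in the ground state and $N^{(2)}$ in the first excited state. Their evolutions indicated radial stability for $\eta=N^{(2)}/N^{(1)}<1$ and instability for $\eta>1$. This threshold was extrapolated from growth rates measured at $\eta\ge1.2$.

Later work on the Newtonian problem is of two kinds.

1. *Numerical studies.* Evolutions gave a threshold near $1.1$ [3]. Mode computations for the equivalent multi-frequency Proca stars [4,5] found a second stability band, reaching $\eta\approx1.2$. The authors of [5] conclude that having most of the particles in the nodeless state is not necessary for linear stability.
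2. *Rigorous studies.* Chávez Nambo and Sarbach [6] proved existence and radial orbital stability when one nodeless level is occupied for each of finitely many angular momenta. They leave open the case of several levels with equal angular momentum.

Halo models built from eigenstates occupy many levels, with a wide range of angular momenta [7]. We show that occupying the weakly bound levels leads to an exact criterion (Theorem 1). Each pair of levels with equal angular momentum in which the upper level is more populated contributes two growing modes, and there are no others. In particular, an arbitrarily light halo removes every stability window above $\eta=1$.

The mechanism is ionization. An inverted pair supports an oscillation of negative energy, and an oscillation of frequency $\Omega$ can eject particles bound by less than $\Omega$. These particles carry away positive energy, so the oscillation grows.

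The destabilization of negative-energy modes by a continuum is known [8], and so are eigenvalue counts based on Pontryagin's theorem [9,10]. Those results assume that a radiation amplitude is nonzero, or leave the undamped negative-energy modes as an unknown term in the count. Our main step is to prove that the ionization amplitudes cannot all vanish.

Section II gives the field equations and Section III constructs the equilibria. Section IV counts the growing modes. Section V treats finite halos and relativistic stars, and Section VI concludes. Two lemmas are proved in the appendices.

## II. The Einstein–Klein–Gordon system

We set $G$, $c$, $\hbar$ and the boson mass to one, and normalize the fields as in [2]. A *shell* $j$ of angular momentum $\ell$ consists of $2\ell+1$ free complex fields with a common radial profile. Its stress-energy tensor is spherically symmetric [11]. We write $L=\ell(\ell+1)$.

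For the metric $-\alpha^2dT^2+a^2dR^2+R^2d\Omega^2$ and a parameter $\epsilon>0$, put
$$R=\frac r\epsilon,\quad T=\frac{2t}{\epsilon^2},\quad \alpha^2=1+\epsilon^2V,\quad a^{-2}=1-\frac{\epsilon^2m}{r},\quad \phi_{jk}=\frac{\epsilon^2e^{-iT}f_j(t,r)Y_{\ell k}}{\sqrt{4\ell+2}}.$$
With $h_j=f_j+\frac i2\epsilon^2\partial_tf_j$, the field equations are
$$\frac i2\Big[\partial_t\Big(\frac{ah_j}\alpha\Big)+\frac a\alpha\partial_tf_j\Big]=-\frac1{r^2}\Big(\frac{r^2\alpha f_j'}a\Big)'+\frac{\alpha aL}{r^2}f_j+\frac a\alpha Vf_j,\tag{1}$$
$$m'=\frac{r^2}2\Sigma_+,\qquad V'=\alpha^2a^2\Big(\frac m{r^2}+\frac r2\Sigma_-\Big),\qquad m(0)=V(\infty)=0,\tag{2}$$
where
$$\Sigma_\pm=\sum_j\Big[\frac{|h_j|^2}{\alpha^2}+\frac{\epsilon^2|f_j'|^2}{a^2}\pm\Big(1+\frac{\epsilon^2L}{r^2}\Big)|f_j|^2\Big].$$
The other Einstein equations follow from the Bianchi identity. Shell $j$ contains $\epsilon N_j/2$ particles, where $N_j=\int(a/\alpha)\operatorname{Re}(\bar f_jh_j)\,r^2dr$.

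At $\epsilon=0$, the functions $\psi_j=rf_j$ obey the Schrödinger–Poisson system
$$i\partial_t\psi_j=H_\ell\psi_j,\qquad H_\ell=-\frac{d^2}{dr^2}+\frac L{r^2}+V,\qquad V=-K\sum_j|\psi_j|^2,\tag{3}$$
with $Kg(r)=\int_0^\infty g(s)\,ds/\max(r,s)$. Sections III and IV concern this system.

Norms of radial functions without a subscript refer to $L^2(0,\infty)$. Potentials belong to the Hilbert space $\mathcal V$ of functions with $v(\infty)=0$ and $\|v\|_{\mathcal V}^2=\int r^2|v'|^2dr<\infty$. We will use
$$\|v\|\le2\|v\|_{\mathcal V},\qquad |v(r)|\le r^{-1/2}\|v\|_{\mathcal V},\qquad \langle Kg,v\rangle_{\mathcal V}=\langle g,v\rangle.\tag{4}$$

## III. Equilibrium configurations

Label the shells by $j=(n,\ell)$, with $n\ge1$, and choose numbers $N_j\ge0$ with $0<M=\sum N_j<\infty$. An *equilibrium* is a solution
$$\psi_j=\sqrt{N_j}\,e^{-iE_jt}u_j,\qquad V=-K\rho,\qquad \rho=\sum_jN_ju_j^2,$$
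where $u_j$ is the real normalized bound state of $H_\ell$ with $n-1$ nodes and energy $E_j<0$.

### A. Basic properties and existence

We have $V'=m/r^2$ with $m=\int_0^r\rho$, and $-M/r\le V\le-m/r$. Thus each $H_\ell$ has infinitely many simple eigenvalues $E_{n\ell}\uparrow0$, and $E_{n\ell}\ge-M^2/[4(n+\ell)^2]$. It has no other eigenvalues, because the virial theorem gives $E=\langle V+rV'/2\rangle<0$.

Hardy's inequality gives $\|u_j'\|\le2M$. Hence $u_j^2\le4M^2r$, and $V,V'$ are bounded in terms of $M$. The vector-valued functions $(2\ell+1)^{-1/2}(u_jY_{\ell k}/r)_k$ are then uniformly bounded in $H^2(\mathbb R^3)$. Sobolev's inequalities yield
$$|u_j(r)|\le C\min(r,1)\qquad\text{for all }j.\tag{5}$$

Put $D_j=H_\ell-E_j$. The identity $\langle u_jv,D_ju_jv\rangle=\|u_jv'\|^2$ shows that $v\mapsto u_jv$ is bounded from $\mathcal V$ into the form domain of $H_\ell$, uniformly in $j$. By (4) and dominated convergence, it is compact into $L^2$.

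**Proposition.** *For every such sequence $(N_j)$, the functional*
$$\Phi(V)=\tfrac12\|V\|_{\mathcal V}^2+\sum_jN_jE_j(V)$$
*has a minimizer on real $\mathcal V$, and every minimizer is the potential of an equilibrium. Here $E_{n\ell}(V)\le0$ is the $n$-th min-max value of $H_\ell$.*

*Proof.* By (4) and scaling, $E_j(V)\ge-C\|V\|_{\mathcal V}^{4/3}$, so $\Phi$ is coercive. A weakly convergent sequence in $\mathcal V$ converges locally uniformly and is dominated by $Cr^{-1/2}$. It therefore converges in $L^1+L^\infty$, and the min-max values converge. Thus a minimizer exists.

For $V=-s^2\min(1,1/(sr))$, the two terms of $\Phi$ scale as $s^3$ and $-s^2$. The minimum is therefore negative.

Let $V$ be a minimizer. Terms with $E_j(V)=0$ cannot increase when $V$ is varied, so $V$ also minimizes the functional with those terms removed. Differentiating gives $V=-K\sum_{E_j<0}N_ju_j^2\ne0$. This potential has a Coulomb tail, so all levels are in fact bound. ∎

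### B. Inversions and halos

An *inversion* is a pair of shells $(n,\ell),(n',\ell)$ with
$$n<n'\qquad\text{and}\qquad N_{n\ell}<N_{n'\ell}.$$
Empty shells are included. We denote the number of inversions by $\kappa$.

A star *has a halo* if there are infinitely many $\ell$ for which infinitely many $N_{n\ell}$ are positive. No lower bound on these occupations is required.

For example, take $N_{10}=1$ and $N_{20}=\eta$, leave the other $\ell=0$ shells empty, and put
$$N_{n\ell}=\delta\,2^{-n-\ell}\qquad(\ell\ge1).\tag{6}$$
This is a two-state star with a halo of total occupation $\delta>0$. It has $\kappa=0$ for $\eta\le1$ and $\kappa=1$ for $\eta>1$.

## IV. Stability of the MSBS

Write $\psi_j=e^{-iE_jt}(\sqrt{N_j}u_j+z_j)$ for the occupied shells. We measure perturbations in the energy space $\mathcal Y$, with
$$\|z\|_{\mathcal Y}^2=\sum_j\big(\|z_j'\|^2+L\|z_j/r\|^2+\|z_j\|^2\big).$$
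The linearized equation $\dot z=\mathcal Lz$ reads
$$i\dot z_j=D_jz_j+\sqrt{N_j}\,u_j\,\delta V,\qquad \delta V=-2K\sum_j\sqrt{N_j}\,u_j\operatorname{Re}z_j.\tag{7}$$
Let $\nu$ be the total algebraic multiplicity of the eigenvalues $\sigma$ of the complexification of $\mathcal L$ with $\operatorname{Re}\sigma>0$. A growing oscillation contributes the two eigenvalues $\sigma,\bar\sigma$.

**Theorem 1.** *Consider any equilibrium with $\kappa<\infty$.*

*(a) One has $\nu\le2\kappa$.*

*(b) If the star has a halo, then $\nu=2\kappa$.*

*(c) If $\nu>0$, the star is nonlinearly unstable. There is $c>0$ such that some solutions of (3), starting arbitrarily close to it in $\mathcal Y$, reach $\|V(t)-V\|_{\mathcal V}\ge c$.*

For the family (6), and for every $\delta>0$, this gives $\nu=0$ when $\eta\le1$ and $\nu=2$ when $\eta>1$.

### A. Reduction of the linearized equations

Set $\lambda=-\sigma^2$. This maps $\operatorname{Re}\sigma>0$ conformally onto $\mathbb C\setminus[0,\infty)$. Eliminating $z$ from (7) gives $\delta V=\chi(\lambda)\delta V$, where
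$$\chi(\lambda)v=2K\sum_jN_j\,u_j\,D_j(D_j^2-\lambda)^{-1}(u_jv).\tag{8}$$
This operator is compact on $\mathcal V$, is analytic in $\lambda$, and tends to zero as $\lambda\to-\infty$. By the analytic Fredholm theorem, $1-\chi(\lambda)$ is invertible except at isolated points of finite multiplicity.

We next combine upward and downward transitions, as in the random phase approximation [12]. Let $\gamma_\ell=\sum_nN_{n\ell}|u_{n\ell}\rangle\langle u_{n\ell}|$ and $G_j=N_j-\gamma_\ell$. For every shell, occupied or not, let $\Pi_j$ project onto the subspace $\mathcal X_j\subset L^2$ where the commuting operators $D_j,G_j$ satisfy $D_j>0$ and $G_j\ne0$. On $\mathcal X=\bigoplus_j\mathcal X_j$, define
$$D=\bigoplus_jD_j,\qquad S=\bigoplus_j\operatorname{sign}G_j,\qquad (\Gamma v)_j=(2|G_j|D_j)^{1/2}\Pi_j(u_jv).$$
The negative subspace $\mathcal X_-$ of $S$ has one basis vector for each inversion, so $\dim\mathcal X_-=\kappa$. On its complement $|G_j|\le N_j$. The bounds of Section III show that $\Gamma:\mathcal V\to\mathcal X$ is bounded.

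In the spectral expansion of (8), the two terms belonging to bound levels $E_j<E_k$ of equal $\ell$ combine with coefficient
$$\frac{2(N_j-N_k)(E_k-E_j)}{(E_k-E_j)^2-\lambda}.$$
The sums for matrix elements converge absolutely by Bessel's inequality. Hence $\chi(\lambda)=\Gamma^*S(D^2-\lambda)^{-1}\Gamma$. This is also the operator obtained by eliminating $x$ from $Ax=\lambda x$, where
$$A=D^2-S\Gamma\Gamma^*.$$

Both eliminations are Schur complements. They amount to multiplication by invertible analytic triangular operators, which preserves multiplicities [13]. Therefore $\nu$ is the total algebraic multiplicity of the spectrum of $A$ outside $[0,\infty)$.

The operator $A$ is self-adjoint for the product $[x,y]=\langle Sx,y\rangle$, which has $\kappa$ negative directions. We use the following consequence of Pontryagin's theorem [9]: *a self-adjoint operator on a Pontryagin space of finite, nonzero negative index has an eigenvector.*

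### B. Static and undamped perturbations

For real $v\in\mathcal V$, let
$$\chi_j[v]=2\langle u_jv,D_j^{-1}u_jv\rangle,$$
where $D_j^{-1}$ is the reduced resolvent, equal to zero on $u_j$.

**Lemma 1.** *Fix an occupied shell and a real $v\ne0$. Then*
$$\sup_J\sum_{j\in J}N_j\chi_j[v]<\|v\|_{\mathcal V}^2,$$
*where $J$ ranges over the finite sets containing that shell.*

The proof is in Appendix A. Apply the lemma with $J=\{n+\ell\le d\}$ and pair the transitions as above. For large $d$, the only negative terms are those of the $\kappa$ inversions. Fatou's lemma then shows that $B=D^{-1}\Gamma$ is bounded and
$$\langle SBv,Bv\rangle<\|v\|_{\mathcal V}^2\qquad(v\ne0).\tag{9}$$

It follows that zero is not an eigenvalue of $A$. Indeed, if $Ax=0$ and $v=\Gamma^*x=B^*Dx$, then $Dx=SBv$. Hence $v=B^*SBv$, so $v=0$ and $x=0$.

**Lemma 2.** *If the star has a halo, $A$ has no positive eigenvalue.*

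This is the ionization argument, proved in Appendix B.

### C. Number of growing modes

Let $n_-$ denote the number of negative directions of a Hermitian form, and put
$$Q(x)=[Ax,x]=\langle(S-BB^*)Dx,Dx\rangle.$$
Complete the square in $\langle Sy,y\rangle-2\operatorname{Re}\langle y,Bv\rangle+\|v\|_{\mathcal V}^2$, once in $v$ and once in $y$. By (9), this gives
$$n_-(S-BB^*)=n_-(S)+n_-(1-B^*SB)=\kappa.$$
Also $Q(x)=-\|Dx\|^2-\|\Gamma^*x\|_{\mathcal V}^2<0$ on $\mathcal X_-\setminus\{0\}$. Thus $n_-(Q)=\kappa$.

Let $\mathcal U$ be the spectral subspace of a finite set of eigenvalues outside $[0,\infty)$, closed under conjugation. Its Riesz projection is self-adjoint for $[\cdot,\cdot]$, so this product is nondegenerate on $\mathcal U$. The forms
$$[(sA-(1-s))x,x],\qquad 0\le s\le1,$$
are then all nondegenerate on $\mathcal U$, and so have equal signature. Comparing $s=0$ with $s=1$ gives
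$$\dim\mathcal U=n_-\big([\cdot,\cdot]|_{\mathcal U}\big)+n_-\big(Q|_{\mathcal U}\big)\le2\kappa.\tag{10}$$
This proves (a).

Now suppose there is a halo, and let $\mathcal U$ include all eigenvalues outside $[0,\infty)$. By Section IV B, $A$ has no eigenvector in the $[\cdot,\cdot]$-orthogonal complement of $\mathcal U$. Pontryagin's theorem forces the product to be positive definite there.

On this complement, $A$ is therefore an ordinary self-adjoint operator with spectrum in $[0,\infty)$, and $Q\ge0$. Both forms split between $\mathcal U$ and its complement. Each term in (10) consequently equals $\kappa$, which proves (b).

### D. Fate of the unstable states

Part (c) follows by a standard argument [14]. We have $|z_j|^2\le\min(r\|z_j'\|^2,2\|z_j\|\|z_j'\|)$. Hence $z\mapsto K\sum|z_j|^2$ is a bounded quadratic map from $\mathcal Y$ into $W^{1,\infty}\cap\mathcal V$. Equation (3) is thus locally well posed, and has the form $\dot z=\mathcal Lz+O(\|z\|_{\mathcal Y}^2)$.

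Without $\delta V$, equation (7) generates a bounded group. The term containing $\delta V$ is compact, because each map $z_j\mapsto u_jz_j$ is compact from $H^1$ to $L^2$ and the series converges in norm. So the spectrum of $e^{t\mathcal L}$ outside the unit disc consists of eigenvalues.

Let $\sigma$ be an eigenvalue with the largest real part $s>0$, and let $z_*$ be a normalized eigenvector. Then $\|e^{t\mathcal L}\|\le Ce^{3st/2}$ for $t\ge0$. Take $z(0)=\delta_0\operatorname{Re}z_*$. Duhamel's formula and a continuity argument give
$$\|z(t)-\delta_0\operatorname{Re}(e^{\sigma t}z_*)\|_{\mathcal Y}\le C(\delta_0e^{st})^2$$
as long as $\delta_0e^{st}\le c_0$, with $c_0$ small and independent of $\delta_0$.

The potential $v_*$ of $z_*$ is nonzero, since otherwise $\sigma$ would be imaginary. Every interval of some fixed length contains a time at which $\|\operatorname{Re}(e^{\sigma t}v_*)\|_{\mathcal V}\ge e^{st}\|v_*\|_{\mathcal V}/2$. (For real $\sigma$, take $z_*$ real.) Use the interval ending when $\delta_0e^{st}=c_0$. For small $c_0$ the linear term dominates the error, which proves (c). ∎

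## V. Finite halos and relativistic stars

**Theorem 2.** *Let $(N_j)$ have a halo and $0<\kappa<\infty$. Keep only the shells with $n+\ell\le d$.*

*(a) For all sufficiently large $d$, every minimizing equilibrium for the truncated occupations has an eigenvalue $\sigma_0$ with $\operatorname{Re}\sigma_0>0$, and is nonlinearly unstable.*

*(b) Each such star continues, for small $\epsilon>0$, to a static solution of the Einstein–Klein–Gordon system with particle numbers $\epsilon N_j/2$. This solution has a radial mode proportional to $\exp(\epsilon^2\sigma_\epsilon T/2)$, where $\sigma_\epsilon\to\sigma_0$ as $\epsilon\to0$.*

*Proof.* We use the following fact. Suppose analytic operator functions converge uniformly on a closed disc, and the limit is invertible on the boundary but not at the center. Then the functions are eventually noninvertible somewhere in the disc. Otherwise the maximum principle would bound their inverses at the center, making the limit invertible there.

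(a) Suppose minimizers $V_d$ without growing modes exist along a sequence $d\to\infty$. They are bounded in $\mathcal V$, and the truncated functionals converge to $\Phi$ uniformly on bounded sets. A subsequence therefore converges weakly to a minimizer of $\Phi$.

The $V_d$ are uniformly Lipschitz and satisfy $|V_d|\le M/r$, so this convergence is uniform. Each eigenfunction then converges in $H^1$, and the resolvents converge in norm. By (5), the operators (8) converge in norm, locally uniformly in $\lambda$. The limit has a growing mode by Theorem 1(b), which contradicts the fact above. Nonlinear instability follows from Theorem 1(c).

(b) Let $Z^s$ be the space of finite families $(f_j)$ with $f_jY_{\ell k}\in H^s(\mathbb R^3)$. For $f,h\in Z^2$, each of $|f_j|$, $|h_j|$ and $(|f_j'|^2+L|f_j|^2/r^2)^{1/2}$ is a radial function $g\in H^1(\mathbb R^3)$. Such functions satisfy
$$\sup_r rg^2+\int_0^\infty(r+r^2)g^2dr\le C\|g\|_{H^1}^2.$$

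The integrated constraints (2) are therefore smooth equations for $(m,V)$ in the norm $\sup|m|/\min(1,r^2)+\sup|V|$. At $\epsilon=0$ they are triangular. The implicit function theorem gives $(m,V)$ as smooth functions of $(\epsilon^2,f,h)$, and (2) gives the same for $V'$ and $(m/r)'$ in $L^\infty$.

Write $\Delta_\ell$ for the Laplacian on harmonics of degree $\ell$. The right side of (1) equals
$$-\frac\alpha a\Delta_\ell f_j-\Big(\frac\alpha a\Big)'f_j'+\epsilon^2\alpha aL\,\frac m{r^2}\,\frac{f_j}r+\frac a\alpha Vf_j.$$
By Hardy's inequality, it is a smooth map into $Z^0$.

For real static profiles, $h_j=(1+\epsilon^2E_j/2)f_j$. Consider (1), with the numbers $N_j$ prescribed, as an equation for $(f_j,E_j)$. At $\epsilon=0$, its derivative is an invertible operator plus the compact term containing $\delta V$. An element of its kernel satisfies
$$D_jz_j=-\sqrt{N_j}(\delta V-\delta E_j)u_j,\qquad\langle u_j,z_j\rangle=0.$$
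With (7), this gives $\|\delta V\|_{\mathcal V}^2=\sum N_j\chi_j[\delta V]$. Lemma 1 shows that the kernel is trivial, and the implicit function theorem gives the relativistic star.

Finally, linearize (1) in the rotating frames, separate real and imaginary parts, and replace $\partial_t$ by $\sigma$. The resulting operator from $Z^2$ to $Z^0$ is a quadratic polynomial in $\sigma$, with coefficients norm-continuous in $\epsilon$. At $\epsilon=0$ it is equivalent to $\mathcal L-\sigma$, which is Fredholm of index zero near $\sigma_0$. Applying the fact above to shrinking discs gives a kernel at some $\sigma_\epsilon\to\sigma_0$. The mode is not a gauge mode, because polar-areal coordinates with $\alpha(\infty)=1$ leave only constant time translations free. ∎

## VI. Conclusions

For a Newtonian MSBS with a halo and finitely many inversions, the number of growing radial modes depends only on the ordering of the occupation numbers. The threshold $\eta=1$ extrapolated in [2] is exact in this setting. Applying Theorem 2 to (6) gives, for every $\eta>1$, unstable relativistic stars with finitely many fields and an arbitrarily small fraction of the particles outside the two original states.

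These results do not conflict with the stability windows of [3–5], which concern stars without a halo. The nonlinear fate of those stars is not settled here. We obtain no lower bound on the growth rate, which may be very small for a light halo. Nonradial perturbations and strong gravitational fields also require further work.

## Appendix A: The static inequality

We prove Lemma 1. It plays the role of the Doremus–Feix–Baumann inequality of stellar dynamics [15].

Fix an occupied shell and drop its index. Put $U=V+L/r^2$, $e=U-E$ and $y=u^2$, and introduce Kato's function [16]
$$P=u'^2-eu^2,\qquad P'=-U'y.$$
The function $r^3U'=rm-2L$ is increasing, $P(0)\ge0$, and $P(\infty)=0$. Hence $P>0$ on $(0,\infty)$.

First take $v\in C_c^\infty(0,\infty)$. Let $\tilde v=v-\int vy$ and $w=-D_j^{-1}(\tilde vu)$. Then $w''=ew+\tilde vu$ and $\chi_j[v]=-2\int\tilde vuw$. Define
$$W=uw'-u'w=\int_0^r\tilde vy,\qquad \zeta=-\frac WP,\qquad \beta=\frac{2(u'w'-euw)}P,\qquad \tau=\tilde v-U'\zeta.$$
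Direct computation gives
$$2uw=y\beta+y'\zeta,\qquad \zeta'=-\frac{y\tau}P,\qquad \beta'=\frac{y'\tau}P.$$
It follows that
$$\begin{aligned}-2\tilde vuw&=-(W\beta)'-y'\zeta(2\tilde v-U'\zeta)\\&=-\big[W\beta+y\zeta(2\tilde v-U'\zeta)\big]'+y(2\zeta v'-U''\zeta^2)-2P\zeta'^2.\end{aligned}$$

The boundary terms vanish. At the origin, $\zeta=O(r^3)$ and $\beta=O(1)$. At infinity, $y'/y\to-2\sqrt{|E|}$, so $P\asymp y/r^2$ and $W=O(y)$. Thus $\zeta$ and $\beta$ grow at most polynomially.

Poisson's equation gives $U''=\rho/r^2-2U'/r+2L/r^4$. Using $yU'=-P'$ and integrating by parts once more, we obtain
$$\chi_j[v]=\int y\Big(2\zeta v'-\frac{\rho\zeta^2}{r^2}-\frac{2L\zeta^2}{r^4}\Big)dr-2R_j[v],\qquad R_j[v]=\int P\Big(\zeta'-\frac\zeta r\Big)^2dr.$$
Now $2\zeta v'-\rho\zeta^2/r^2\le r^2v'^2/\rho$ and $\sum_JN_ju_j^2\le\rho$. Therefore
$$\sum_{j\in J}N_j\big(\chi_j[v]+2R_j[v]\big)\le\|v\|_{\mathcal V}^2.$$
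This extends to all real $v\in\mathcal V$ by density and Fatou's lemma, because $\zeta$ and $\zeta'$ converge pointwise.

If $R_j[v]=0$, then $\zeta=cr$. Differentiating $W=-crP$ gives
$$\tilde v=c\,(rU'-P/y)\sim-c\,(2L+\ell+1)\,r^{-2}\qquad(r\to0).$$
By (4), $c=0$. Then $v$ is constant, hence zero. So $R_j[v]>0$ whenever $v\ne0$. ∎

## Appendix B: Absence of undamped oscillations

We prove Lemma 2. Suppose $Ax=\Omega^2x$ with $\Omega>0$. Put $v=\Gamma^*x$ and $\xi_j=(2|G_j|D_j)^{1/2}x_j$. The Cauchy–Schwarz inequality gives $\sum\|\xi_j\|<\infty$, and
$$v=K\sum_ju_j\xi_j,\qquad (D_j^2-\Omega^2)\xi_j=2G_jD_j\Pi_j(u_jv).\tag{B1}$$
Since $\xi_j\perp u_j$,
$$r^2v'=-\int_0^r\sum_ju_j\xi_j=\int_r^\infty\sum_ju_j\xi_j.\tag{B2}$$
This is bounded, and is $O(r^{3/2})$ at the origin. Thus $v$ is bounded and continuous.

### 1. Separation of the weakly bound levels

Call a shell *deep* if $E_j<-\Omega/2$, and *shallow* otherwise. There are finitely many deep shells. For an occupied shallow shell, let $g_j$ be $u_jv$ with its components along the deep levels of the same $\ell$ removed. We solve
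$$(D_j\mp\Omega)w_j^\pm=g_j$$
on the orthogonal complement of those levels.

There $D_j+\Omega\ge\Omega/2$, which defines $w_j^-$. On the shallow bound states $|D_j-\Omega|\ge\Omega/2$, which defines that part of $w_j^+$. On the continuous subspace, (B1) shows that $w_j^+=\xi_j/N_j-w_j^-$ is a solution. Consequently $w_j^\pm\in\operatorname{dom}H_\ell$, $\|w_j^-\|\le C$, and $\sum N_j\|w_j^+\|<\infty$.

Undoing the pairing of transitions between shallow levels gives
$$\sum_{\rm shallow}u_j\xi_j=\sum_{\rm shallow}N_ju_j(w_j^++w_j^-),\qquad \langle u_j,w_j^++w_j^-\rangle=0.\tag{B3}$$
The rearrangement is absolutely convergent when tested against a bounded function.

### 2. Exponential decay of $v$

The density of the halo does not decay exponentially, but $v$ does. We use truncated exponential weights, as in Agmon's method.

Let $\mu=\sqrt\Omega/4$, $\theta=e^{\mu\min(r,r_*)}$ and $Z=\|\theta v\|$. The constants below are independent of $j$ and $r_*$. Deep eigenfunctions decay at rates greater than $\mu$, so
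$$\|\theta g_j\|+\int\theta|g_j|\le C(Z+1).$$
We estimate $I_j(r)=\int_r^\infty u_j(w_j^++w_j^-)$. Set $r_\ell=2\sqrt{L/\Omega}$.

*The function $w_j^-$.* The inverse of $-\partial_r^2+L/r^2+\Omega-E_j$ has a positive kernel bounded by $e^{-\sqrt\Omega|r-s|}/(2\sqrt\Omega)$. Hence $\|\theta w_j^-\|\le C\|\theta g_j\|+C\|\theta Vw_j^-\|$. Since $V\to0$, the part of the last term beyond a fixed radius can be absorbed on the left. This gives $\|\theta w_j^-\|\le C(Z+1)$.

*The region $r\ge r_\ell$.* Here $q=E_j+\Omega-V-L/r^2$ satisfies $\Omega/4\le q\le C$. For $\mathcal E=|w_j^+|^2+|w_j^{+\prime}|^2/q$, the inequality $V'\ge0$ gives
$$\mathcal E'\ge-\frac{2L}{r^3q}\,\mathcal E-2|g_j|\sqrt{\mathcal E/q}.$$
We have $\int_{r_\ell}^\infty2L/(r^3q)\,dr\le1$ and $\mathcal E(\infty)=0$. Integrating inward yields
$$|w_j^+(r)|+|w_j^{+\prime}(r)|\le C\int_r^\infty|g_j|.$$
Also $|u_j'|\le C$ in this region, because $P\le\|V'\|_\infty$. Finally,
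$$\Omega\int_r^\infty u_jw_j^+=(u_jw_j^{+\prime}-u_j'w_j^+)(r)-\int_r^\infty u_jg_j.$$
Together these give $\theta|I_j|\le C(Z+1)$ for $r\ge r_\ell$.

*The region $r\le r_\ell$.* For $r\le L/(2M)$ we have $u_j''/u_j\ge L/(2r^2)$. By comparison, $|u_j|/r^p$ increases there, where $p>1$ solves $p(p-1)=L/2$.

For large $\ell$ we have $r_\ell\le L/(6M)$, and so $|u_j|\le Ce^{-\sqrt{L/2}}$ on $(0,r_\ell)$. Since $\mu r_\ell=\sqrt L/2$, the quantity $e^{\mu r_\ell}\|u_j\|_{L^2(0,r_\ell)}$ is bounded uniformly in $j$. By (B3), $I_j$ is also minus the integral over $(0,r)$. Thus $\theta|I_j|\le C(\|w_j^+\|+\|w_j^-\|)$.

Sum these estimates with weights $N_j$ and add the finitely many deep terms in (B2). We obtain $\theta r^2|v'|\le C(Z+1)$, and hence $\theta|v|\le C(Z+1)/r$. For every $r_0>0$,
$$Z\le e^{\mu r_0}\|v\|+C(Z+1)\,r_0^{-1/2}.$$
A large fixed $r_0$ bounds $Z$ independently of $r_*$. Letting $r_*\to\infty$ proves
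$$|v(r)|\le Ce^{-\mu r}.\tag{B4}$$

### 3. The ionization amplitudes vanish identically

Let $\varphi_\ell(r,E)\sim r^{\ell+1}$ be the regular solution of $H_\ell\varphi=E\varphi$. It is entire in $E$. Define
$$F_\ell(E)=\int_0^\infty v(r)\,\varphi_\ell(r,E)\,\varphi_\ell(r,E+\Omega)\,dr.$$

For complex $E$ near any $E_0\ge0$ we have $|\varphi_\ell|\le Ce^{\mu r/3}$. Indeed, the logarithmic derivative of $|\varphi'|^2+k^2|\varphi|^2$ is at most $|V+L/r^2-E+k^2|/k$. Take $k^2=E_0$ if $E_0>0$, and $k$ small if $E_0=0$. By (B4), $F_\ell$ is analytic in a neighborhood of $[0,\infty)$, including the threshold $E=0$.

For an occupied shallow shell, multiply $(D_j-\Omega)w_j^+=g_j$ by $\varphi_\ell(r,E_j+\Omega)$ and integrate. This positive-energy solution and its derivative are bounded, because $V'$ is integrable. The boundary terms therefore vanish, and the solution is orthogonal to the deep levels. We find $F_\ell(E_j)=0$.

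If infinitely many levels of angular momentum $\ell$ are occupied, these zeros accumulate at $E=0$. Thus $F_\ell\equiv0$ on $[0,\infty)$ for infinitely many $\ell$.

### 4. The potential perturbation vanishes

We now take a high-energy limit at fixed impact parameter, as in inverse scattering [17]. Fix $b>0$, put $k=(\ell+\frac12)/b$, and let $\ell\to\infty$ through the values just found. Set
$$\hat J=\sqrt{\pi kr/2}\,J_{\ell+1/2}(kr),\qquad \hat Y=\sqrt{\pi kr/2}\,Y_{\ell+1/2}(kr).$$
The uniform Airy approximations of Bessel functions [18, §10.20] imply
$$|\hat J|\le\Lambda/\omega,\qquad|\hat Y|\le\Lambda\omega,\qquad\Lambda^2=C|1-b^2/r^2|^{-1/2}.$$
Here $\omega(r)\ge1$ is a nonincreasing weight, and $C$ is independent of $\ell$.

Suitable multiples of $\varphi_\ell(r,k^2)$ and $\varphi_\ell(r,k^2+\Omega)$ solve
$$\varphi(r)=\hat J(r)+\frac1k\int_0^r\big[\hat J(s)\hat Y(r)-\hat J(r)\hat Y(s)\big]\tilde V(s)\varphi(s)\,ds,$$
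with the bounded potentials $\tilde V=V$ and $\tilde V=V-\Omega$, respectively. The bracket is bounded by $2\Lambda(r)\Lambda(s)\omega(s)/\omega(r)$, and $\int_0^r\Lambda^2\le C(b+r)$. Gronwall's inequality gives
$$|\varphi-\hat J|\le\Lambda\big(e^{C(b+r)/k}-1\big).$$
By (B4) and dominated convergence, $F_\ell(k^2)=0$ implies $\int v\hat J^2\to0$.

Debye's formulas [18, §10.19] give $\hat J\to0$ for $r<b$. For $r>b$ they give
$$\hat J^2=\frac r{\sqrt{r^2-b^2}}\cos^2\Big(k\int_b^r\sqrt{1-b^2/s^2}\,ds-\frac\pi4\Big)+o(1).$$
Dominated convergence and the Riemann–Lebesgue lemma now yield
$$\int_b^\infty\frac{r\,v(r)}{\sqrt{r^2-b^2}}\,dr=0\qquad\text{for every }b>0.$$
Integrating against $b\,db/\sqrt{b^2-s^2}$ over $b>s$ gives $\frac\pi2\int_s^\infty rv\,dr=0$. Hence $v=0$.

### 5. The eigenvector vanishes

With $v=0$ we have $Dx=\Omega x$. Thus $x$ is a finite combination of bound transitions with $E_k-E_j=\Omega$, and (B1) becomes $\sum c_{jk}u_ju_k=0$. It remains to show that these products are linearly independent.

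The decay rate $\sqrt{|E_j|}+\sqrt{|E_k|}$ of a product determines both energies. The most slowly decaying terms in a nontrivial relation therefore have the same two energies and distinct values $L_i$ of $L$.

At an energy $E<0$, let $\varphi_0$ be the solution decaying at infinity for $L=0$. For large $r$, the decaying solution for general $L$ is $\varphi_0h$, where
$$h(r)=1+L\int_r^\infty\Big[\varphi_0(s)^2\int_r^s\varphi_0^{-2}\Big]\frac{h(s)}{s^2}\,ds.$$
The bracket is bounded, and tends to $1/(2\sqrt{|E|})$ as $r$ and $s-r$ tend to infinity. Iteration gives $h=\sum_{p\ge0}L^ph_p$, with
$$|h_p|\le\frac{(C/r)^p}{p!},\qquad h_p\sim\frac{(2\sqrt{|E|}\,r)^{-p}}{p!}.$$
In the product of two such series, the coefficient of $L^p$ is asymptotic to a positive multiple of $r^{-p}$.

After division by the $L=0$ product, the sum of the slowest terms must be exponentially small. Their coefficients $c_i$ therefore satisfy $\sum_ic_iL_i^p=0$, successively for $p=0,1,2,\dots$ The Vandermonde determinant forces all $c_i$ to vanish, which is a contradiction. Hence $x=0$. ∎
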